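\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\claim}[1]{\smallskip\noindent\textbf{Claim #1.}}
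\newcommand{\cproof}{\noindent\textit{Proof.} }

\begin{document}

\title[Hereditarily normal homogeneous compacta]{Hereditarily normal homogeneous compacta need not be first-countable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, consistently, there exists a separable zero-dimensional compactum $X$ with the following properties:
\begin{itemize}
\item $X$ is homogeneous,
\item $X$ is hereditarily normal,
\item Every point of $X$ has character $\omega_1$.
\end{itemize}
By a theorem of de la Vega, it follows that the first-countability of hereditarily normal homogeneous compacta is independent of $\ZFC$. Furthermore, no point of $X$ is flat, which consistently answers a question of Milovich. The homeomorphisms of $X$ are forced by finite sets of promises, each concerning one coordinate, and a notion of general position makes these promises compatible. This strategy is adapted from work of Medini and Stepr\={a}ns.
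\end{abstract}

\keywords{Homogeneous compactum, hereditarily normal, general position, Noetherian type, iterated forcing.}

\maketitle

\tableofcontents

\section{Introduction}

All spaces are Hausdorff, and a \emph{compactum} is a compact space. A space is \emph{homogeneous} if its autohomeomorphisms act transitively on it, and \emph{hereditarily normal} if all of its subspaces are normal. The surveys \cite{AvM} and \cite{Ca} describe what is known about homogeneous compacta.

Van Mill asked whether every hereditarily normal homogeneous compactum has size at most $\cccc$. Juh\'{a}sz, Nyikos and Szentmikl\'{o}ssy \cite{JNS} showed that a positive answer is consistent. They also conjectured the following stronger result, which was proved in \cite{dlV}.

\begin{theorem}[de la Vega]\label{t_dlv}
It is consistent that every hereditarily normal homogeneous compactum is first-countable.
\end{theorem}

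Tall \cite[Theorem 7.4]{Ta} later derived the same conclusion from $\mathsf{PFA}(S)[S]$. As far as we know, it has remained open whether the conclusion is provable in $\ZFC$. The closest examples miss for opposite reasons. Fedorchuk's hereditarily separable compactum of size $2^\cccc$ from $\diamondsuit$ \cite{Fe} is too large to be homogeneous, by the main theorem of \cite{dlV}. Van Mill's compactum of countable $\pi$-weight and uncountable character \cite{vM} is homogeneous under $\mathsf{MA}+\neg\mathsf{CH}$, but it contains $2^{\omega_1}$, so it is not hereditarily normal.

A second problem concerns the order structure of local bases. A point is \emph{flat} if it has a local base no member of which is contained in infinitely many others. Milovich \cite{Mi} observed that all points were flat in the known homogeneous compacta, and asked whether this must be so. The following is a special case of one of his results.

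\begin{theorem}[Milovich]\label{t_milovich}
Assume $\GCH$. Then every point of a separable homogeneous compactum is flat.
\end{theorem}

We will give one consistent counterexample for both problems (see Theorem \ref{t_main}). Our starting point is the proof by Medini and Stepr\={a}ns \cite{MS}, which builds on \cite{SZ}, that certain large products are countable dense homogeneous. They approximate a homeomorphism by conditions that make promises on finitely many coordinates, and general position prevents different coordinates from interfering.

Our space has underlying set $(2^\omega)^{\omega_1}$, and its homeomorphisms are approximated in the same manner (see Section \ref{s_promises}). Its topology, however, is that of an iterated resolution in the style of \cite{Fe} (see Section \ref{s_space}), with generic ingredients as in \cite{Ma} and \cite{Ko}. So a promise on one coordinate constrains all earlier ones. In Sections \ref{s_general}--\ref{s_iteration}, we find a notion of general position that resolves the resulting conflicts and survives the forcing. Preserving a property of uncountable sequences along a ccc iteration is a technique familiar from \cite{AS}.

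\section{More preliminaries, notation and terminology}

We follow \cite{Ku} for forcing. The letters $I$ and $J$ denote uncountable subsets of $\omega_1$, and \emph{thinning out} means passing to an uncountable subset. Set $K=2^\omega$, and let $0\in K$ be the zero sequence. For distinct $k,k'\in K$, let $\Delta(k,k')$ be the first place where they differ.

\begin{lemma}\label{l_group}
There is a countable group $G$ acting freely on $K$ by homeomorphisms, and transitively on the non-empty proper clopen subsets of $K$.
\end{lemma}
\begin{proof}
Let $G$ be the free group on $\{a_n:n\in\omega\}$. Being residually finite, $G$ embeds in a metrizable profinite group $P$, which is a Cantor set. Identify $K$ with $P^\omega$, and list all pairs $(S_n,S'_n)$ of non-empty proper clopen sets. Choose $m\geq 1$ so that $S_n$ and $S'_n$ depend only on the first $m$ coordinates. Let $a_n$ act on these coordinates by a homeomorphism sending $S_n$ to $S'_n$, and on each later coordinate by left multiplication. A non-trivial reduced word acts on almost every coordinate by a non-trivial translation, so it has no fixed points.
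\end{proof}

Fix such a group. The orbit $Q$ of $0$ is countable and dense in $K$. We call its elements \emph{colors}.

We will often use the following standard fact about ccc posets:
\begin{itemize}
\item[$(\ast)$] If $p_\xi\leq p$ for $\xi\in I$, then some extension of $p$ forces that $p_\xi$ is in the generic filter for uncountably many $\xi$.
\end{itemize}
Call a poset \emph{rectangular} if every sequence $(p_\xi:\xi\in I)$ can be thinned out so that, for all uncountable $I_0,I_1\subseteq I$, there are $\xi\in I_0$ and $\eta\in I_1$ with $p_\xi$ and $p_\eta$ compatible. Knaster posets are rectangular, and rectangular posets are ccc.

\begin{lemma}\label{l_branch}
A rectangular poset adds no new $\omega_1$-sequence whose proper initial segments all lie in the ground model.
\end{lemma}
\begin{proof}
Suppose that $p$ forces $\dot y$ to be such a sequence. Let $p_\xi\leq p$ force $\dot y\re\xi=t_\xi$, and thin out as in the definition. For each $\delta$, the value $t_\xi\re\delta$ is the same for all but countably many $\xi\in I$, since otherwise we could find $I_0$ and $I_1$ with disjoint sets of values. By $(\ast)$, some extension of $p$ forces that $\dot y$ is the union of these common values, a contradiction.
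\end{proof}

\begin{lemma}\label{l_limit}
Let $p_\xi\leq p$ for $\xi\in I$ be conditions in a finite support ccc iteration of limit length $\alpha$. For all sufficiently large $\gamma<\alpha$, some extension of $p\re\gamma$ forces that there is an uncountable $J\subseteq I$ such that:
\begin{itemize}
\item The $p_\xi$ for $\xi\in J$ are pairwise compatible elements of the quotient,
\item Each element of the quotient is compatible with all but finitely many of them.
\end{itemize}
\end{lemma}
\begin{proof}
Thin out so that the supports form a $\Delta$-system, take $\gamma$ above the root, and apply $(\ast)$ to the conditions $p_\xi\re\gamma$.
\end{proof}

\section{The space}\label{s_space}

Let $X$ be the set $K^{\omega_1}$. A \emph{node} is an element $t$ of $K^{<\omega_1}$, and $|t|$ is its length. Set $F_t=\{w\in X:t\subseteq w\}$. Given $q\in Q$, let $t^q\in X$ be $t^\frown q$ followed by zeros, and set $R_t=\{t^q:q\in Q\}$.

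The \emph{type} of a node of successor length is the $G$-orbit of its last term. A \emph{rule} for an orbit consists of a member $k^\ast$ and a function $c:\omega\to Q$ that takes each value infinitely often. For $k=gk^\ast$, define $f_k:K\setminus\{k\}\to Q$ by $f_k(k')=c(\Delta(k^\ast,g^{-1}k'))$. This is unambiguous because the action is free. Each $f_k$ is locally constant and takes every value arbitrarily close to $k$, and $f_{gk}(gk')=f_k(k')$ for all $g\in G$.

The \emph{type} of a node $t$ of limit length $\delta$ is the set of nodes of length $\delta$ that agree with $t$ on a final segment of $\delta$. A \emph{rule} for this type is a sequence $(\gamma_j,E_j,\sigma_j)_{j\in\omega}$ such that:
\begin{itemize}
\item $0=\gamma_0<\gamma_1<\cdots$ is cofinal in $\delta$,
\item $E_j\subseteq[\gamma_j,\gamma_{j+1})\times\omega$ is finite, and $\sigma_j$ maps the non-zero elements of $2^{E_j}$ to $Q$,
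\item For each $q\in Q$ there are infinitely many $j$ such that $E_j=\{(\gamma_j,0)\}$ and $\sigma_j$ has value $q$.
\end{itemize}

Fix a rule for every type. By recursion on $|t|$, we will define retractions $\rho_t:X\to F_t$. Write $r_t(w)=\rho_t(w)(|t|)$. Given a node or point $t$, set
$$
d^t(w)(\xi,n)=r_{t\re\xi}(w)(n)+t(\xi)(n)\pmod 2
$$
for $\xi<|t|$ and $n\in\omega$. Let $\rho_t$ be the identity on $F_t$. Now assume that $w\notin F_t$.
\begin{itemize}
\item Suppose that $|t|=\beta+1$, and let $v=\rho_{t\re\beta}(w)$. If $v\in F_t$, set $\rho_t(w)=v$. Otherwise set $\rho_t(w)=t^q$, where $q=f_{t(\beta)}(v(\beta))$.
\item Suppose that $|t|$ is a limit. Let $w_0=w$ and $w_{j+1}=\rho_{t\re\gamma_{j+1}}(w_j)$. If $j$ is least such that $d^t(w_j)\re E_j\neq 0$, we say that $w$ \emph{stops at step $j$ with color} $q=\sigma_j(d^t(w_j)\re E_j)$, and we set $\rho_t(w)=t^q$. If $w$ never stops, set $\rho_t(w)=t^0$.
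\end{itemize}
Both parts of the next lemma are immediate by induction on length.

\begin{lemma}\label{l_formal}
The following hold.
\begin{enumerate}
\item If $w$ first differs from $t$ at $\mu<|t|$, then $\rho_t(w)$ belongs to $R_t$ and depends only on $t$ and $w(\mu)$.
\item If $|s|=|s'|$ and $\iota:F_s\to F_{s'}$ replaces $s$ by $s'$, then $\rho_{{s'}^\frown u}\circ\iota=\iota\circ\rho_{s^\frown u}$ on $F_s$ for every $u$.
\end{enumerate}
\end{lemma}

Give $X$ the coarsest topology that makes every $r_t:X\to K$ continuous. For finite $E\subseteq|t|\times\omega$, define the clopen set
$$
N(t,E)=\{w\in X:d^t(w)\re E=0\}.
$$
Notice that $F_t=\bigcap_EN(t,E)$. Also, $N(t,E)$ is determined by $E$, one proper initial segment of $t$, and finitely many further bits of $t$.

\begin{lemma}\label{l_coherence}
Let $t$ be a node of length $\delta$.
\begin{enumerate}
\item If $y\notin F_t$, then $\rho_t$ is constant on some $N(y\re\delta,E)$.
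\item If $\beta\leq\delta$, then $\rho_t\circ\rho_{t\re\beta}=\rho_t$ on some $N(t\re\beta,E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\delta$. Let $\TT_\delta$ be the topology generated by the $r_s$ with $|s|<\delta$. By (1) for shorter nodes, the sets $N(y\re\delta,E)$ form a $\TT_\delta$-base at $y$. Each $\rho_s$ with $|s|<\delta$ is $\TT_\delta$-continuous: use (1) outside $F_s$, and (2) for the nodes $y\re\xi$ at a point $y\in F_s$.

Assume that $\delta=\alpha+1$. Then $\rho_t=\rho_t\circ\rho_{t\re\alpha}$ everywhere. This gives (2), and also (1) for $y\notin F_{t\re\alpha}$. For $y\in F_{t\re\alpha}$, use that $f_{t(\alpha)}$ is locally constant.

Assume that $\delta$ is a limit. For (1), let $n$ be least with $y\notin F_{t\re\gamma_n}$. The maps $w\mapsto w_j$ are continuous, and $\rho_{t\re\gamma_n}$ is constant near $y_{n-1}=y$. So $w_n$ and the outcomes of the first $n$ steps are constant near $y$, hence so is $\rho_t$.

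For (2), we may assume that $\gamma_n\leq\beta<\gamma_{n+1}$. Let $w\in N(t\re\beta,E)\setminus F_{t\re\beta}$ with $E$ large, and set $v=\rho_{t\re\beta}(w)$. By $\TT_\beta$-continuity, $w_0,\ldots,w_n$ lie in any prescribed $N(t\re\beta,E')$. So neither $w$ nor $v$ stops before step $n$, and the inductive hypothesis gives $\rho_{t\re\beta}(w_n)=v=v_n$. It also gives $\rho_{t\re\xi}(w_n)=\rho_{t\re\xi}(v)$ for $\xi=\gamma_{n+1}$ and for the finitely many $\xi\geq\beta$ that occur in $E_n$. On the part of $E_n$ below $\beta$, both $d^t(w_n)$ and $d^t(v)$ vanish. Hence $w$ and $v$ behave identically from step $n$ on. This proves (2) if $v\notin F_t$. If $v\in F_t$, then $v=t^0$ and $v$ never stops, so $\rho_t(w)=v$.
\end{proof}

\begin{proposition}\label{p_space}
The space $X$ is a zero-dimensional compactum in which every point has character $\omega_1$. Each $\rho_t$ is continuous, and locally constant outside $F_t$. If $y\in F_t$, then the sets $N(t,E)\cap\rho_t^{-1}[U]$, where $U$ is a neighborhood of $y$, form a local base at $y$.
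\end{proposition}
\begin{proof}
As in the previous proof, the sets $N(x,E)$ form a local base at $x$ and each $\rho_t$ is continuous. The last statement follows from Lemma \ref{l_coherence}(2). The maps $r_t$ separate points. Given an ultrafilter on $X$, recursively let $x(\delta)$ be the limit of $r_{x\re\delta}$ along it. Then the ultrafilter converges to $x$, so $X$ is compact. Finally, every $\mathsf{G}_\delta$ set containing $x$ includes some $F_{x\re\delta}$.
\end{proof}

A \emph{target} of color $q$ at a non-empty node $t$ is an open set of the form
$$
\{w\in N(t,E)\setminus F_t:\rho_t(w)=t^q\}.
$$

\begin{lemma}\label{l_targets}
Let $t$ be a node, which is non-empty in (2) and (3).
\begin{enumerate}
\item $R_t$ is dense in $F_t$. In particular, $X$ is separable.
\item Every open set that meets $F_t$ includes a target at $t$.
\item If $\mu<|t|$, then every target at $t$ meets $F_{t\re\mu}\setminus F_{t\re(\mu+1)}$.
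\end{enumerate}
\end{lemma}
\begin{proof}
First observe that every target at $t$ meets $F_{t\re\mu}$ for $\mu<|t|$. In the successor case, this holds because $f_k$ takes all values near $k$. In the limit case, choose a large $j$ as in the last clause of the definition of a rule, and take a point extending $t\re\gamma_j$ that differs from $t$ at $(\gamma_j,0)$.

For (1), we show that $N(y,E)$ meets $R_t$ whenever $y\in F_t$ and $E\subseteq(\lambda+1)\times\omega$, by induction on $\lambda\geq|t|$. If $q$ is close to $y(\lambda)$, then $(y\re\lambda)^q\in N(y,E)$, which settles the case $\lambda=|t|$. If $\lambda>|t|$, then $N(y,E)$ includes a target of color $q$ at $y\re\lambda$, and this target contains some $w\in F_t$. By Lemma \ref{l_coherence}(1), it includes $N(w,E')$ for some $E'\subseteq\lambda\times\omega$, so the inductive hypothesis applies.

Part (2) follows from (1) and Proposition \ref{p_space}. By (2) and the initial observation, a target at $t$ includes a target at $t\re(\mu+1)$, which meets $F_{t\re\mu}$. This proves (3).
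\end{proof}

\begin{lemma}\label{l_canonical}
Let $|t|=|t'|=\lambda$ and $g\in G$. Then $\kappa(t^\frown k^\frown z)={t'}^\frown(gk)^\frown z$ defines a homeomorphism $\kappa:F_t\to F_{t'}$.
\end{lemma}
\begin{proof}
For $g=1$, use Lemma \ref{l_formal}(2). In general, fix $y\in F_t$, and set $s=y\re(\lambda+1)$ and $s'=\kappa(y)\re(\lambda+1)$. The equivariance of the $f_k$ gives $\rho_{s'}\circ\kappa=\kappa\circ\rho_s$ on $F_t$, and $\kappa\re F_s$ is continuous by the first case. Also, $\kappa(w)\in N(s',E)$ whenever $w(\lambda)$ is close enough to $y(\lambda)$. So $\kappa$ is continuous at $y$ by Proposition \ref{p_space}.
\end{proof}

We will work in several models, and in some of them only certain types will have rules. This is harmless, since $\rho_t$ is computed in an absolute way from the rules of the initial segments of $t$. The missing rules can be filled in arbitrarily whenever topology is needed. By Lemma \ref{l_targets}(1), it is absolute whether a clopen set defined from finitely many of the $\rho_t$ meets a given $F_s$.

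\section{Homeomorphisms from finite promises}\label{s_promises}

When $x\in X$ is understood, we write $F_\mu$, $\rho_\mu$ and $r_\mu$ for the objects associated with $x\re\mu$. The points of $F_\mu\setminus F_{\mu+1}$ have \emph{level} $\mu$. By Lemma \ref{l_formal}(1), the fibers of the continuous map $d^x$ are $\{x\}$ and the sets $F_{(x\re\mu)^\frown k}$ with $k\neq x(\mu)$.

Let $\Aa_x$ be the algebra of clopen unions of fibers, and let $\JJ_x=\{A\in\Aa_x:x\notin A\}$. By compactness, each $A\in\Aa_x$ is determined by finitely many coordinates of $d^x$, so it has a finite \emph{code}. If $A\cap F_\delta=\varnothing$, then coordinates in $\delta\times\omega$ suffice.

The \emph{height} of a non-empty $A\in\JJ_x$ is the largest $\lambda$ such that $A\cap F_\lambda\neq\varnothing$. Then $\tp(A)=r_\lambda[A\cap F_\lambda]$ is a non-empty proper clopen subset of $K$. A set $U\in\JJ_x$ of height $\lambda$ is a \emph{block} if $\rho_\lambda[U]\subseteq U$. For $q\in Q\cap\tp(U)$, set
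$$
U(q)=\{w\in U\setminus F_\lambda:r_\lambda(w)=q\}.
$$
A member of $\JJ_x$ that is contained in $U\setminus F_\lambda$ meets only finitely many $U(q)$, each in a member of $\JJ_x$.

\begin{lemma}\label{l_rich}
Let $U$ be a block of height $\lambda$, let $q\in Q\cap\tp(U)$, and let $A\in\JJ_x$ miss $F_\lambda$. Then $U(q)\setminus A$ includes members of $\JJ_x$ of every height $\mu<\lambda$.
\end{lemma}
\begin{proof}
Since $U\setminus A$ is a neighborhood of $(x\re\lambda)^q$, it includes a target of color $q$ at $x\re\lambda$. So the open set $U(q)\setminus(A\cup F_{\mu+1})$ contains a point of level $\mu$, together with its whole fiber. Now use compactness.
\end{proof}

Fix a second point $x'$, and mark the objects associated with it by primes. A \emph{promise} is a triple $(U,U',g)$, where $U$ and $U'$ are blocks for $x$ and $x'$ of the same height $\lambda$, and $g\in G$ maps $\tp(U)$ onto $\tp(U')$. Its \emph{graph} is the closed set
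$$
\{(w,w')\in U\times U':\kappa(\rho_\lambda(w))=\rho'_\lambda(w')\},
$$
where $\kappa:F_\lambda\to F'_\lambda$ is obtained from $g$ as in Lemma \ref{l_canonical}. The graph projects onto $U$ and $U'$, and it includes each $U(q)\times U'(gq)$.

Let $\PPP(x,x')$ consist of the finite sets $p$ of promises whose blocks are pairwise disjoint on each side. Let $\dom(p)$ and $\ran(p)$ be the unions of the blocks on the two sides. Let $\Gamma_p$ be the union of the graphs of the promises in $p$ with $(X\setminus\dom(p))\times(X\setminus\ran(p))$. Declare $q\leq p$ if $\Gamma_q\subseteq\Gamma_p$. This relation persists in larger models, because the pairs of old points are dense in $\Gamma_q$ by Lemma \ref{l_targets}(1).

\begin{lemma}\label{l_match}
If $A\in\JJ_x$ and $A'\in\JJ_{x'}$ have the same height $\lambda$, then there is $p\in\PPP(x,x')$ with $\dom(p)=A$ and $\ran(p)=A'$.
\end{lemma}
\begin{proof}
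Pick $g\in G$ mapping $\tp(A)$ onto $\tp(A')$. Consider the block $U=A\cap\rho_\lambda^{-1}[A]$, and define $U'$ similarly. If $\lambda=0$, take $p=\{(U,U',g)\}$. Otherwise, choose $\mu<\lambda$ bounding the heights of $A\setminus U$ and $A'\setminus U'$. For some $q$, choose $B\subseteq U(q)$ and $B'\subseteq U'(gq)$ of height $\mu$. Use the promise $(U\setminus B,U'\setminus B',g)$. What remains of $A$ and $A'$ has height $\mu$ on both sides, so we finish by induction.
\end{proof}

Suppose that $(U,U',g)\in p$, and that $B\subseteq U(q)$ and $B'\subseteq U'(gq)$ are members of $\JJ_x$ and $\JJ_{x'}$ of the same height. Then we obtain an extension of $p$ by replacing this promise with $(U\setminus B,U'\setminus B',g)$ and adding a condition with domain $B$ and range $B'$. We call this \emph{cutting out} $(B,B')$.

\begin{lemma}\label{l_dense}
For $A\in\JJ_x$, every $p$ has an extension in which $A$ and all blocks of $p$ are unions of blocks. The same holds for $A'\in\JJ_{x'}$.
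\end{lemma}
\begin{proof}
First arrange $A\subseteq\dom(p)$, by applying Lemma \ref{l_match} to two sets of the same large height that miss $\dom(p)$ and $\ran(p)$ respectively. Next, split each promise $(U,U',g)$ along a clopen partition of $\tp(U)$, so that $U\cap F_\lambda$ is contained in $A$ or disjoint from $A$, where $\lambda$ is the height of $U$. Then one of $U\setminus A$ and $U\cap A$ misses $F_\lambda$. Cut out its finitely many non-empty intersections with the sets $U(q)$, taking their partners from Lemma \ref{l_rich}.
\end{proof}

The next result plays the role that the inductive convergence criterion plays in \cite{MS}.

\begin{theorem}\label{t_convergence}
Let $\GG\subseteq\PPP(x,x')$ be directed. Assume that every member of $\JJ_x$ and of $\JJ_{x'}$ is a union of blocks of some $p\in\GG$. Then $h=\bigcap_{p\in\GG}\Gamma_p$ is a homeomorphism of $X$ with $h(x)=x'$.
\end{theorem}
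\begin{proof}
By compactness, the closed set $h$ projects onto both factors. Let $(w,w')\in h$, where $w$ has level $\mu$. Some member of $\JJ_x$ of height $\mu$ contains $w$. So $w\in U$ for a promise $(U,U',g)$ of height $\mu$ that occurs in $\GG$. Then $w'$ has level at most $\mu$, and $\rho'_\mu(w')=\kappa(w)$. By symmetry the two levels are equal, so $w'=\kappa(w)$. It follows that $h$ is a bijection with closed graph that sends $x$ to $x'$.
\end{proof}

\begin{corollary}\label{c_tails}
If $y,y'\in X$ agree on some $[\lambda,\omega_1)$, then a homeomorphism of $X$ sends $y$ to $y'$.
\end{corollary}
\begin{proof}
Choose $x\supseteq y\re\lambda$ and $x'\supseteq y'\re\lambda$ with $x(\lambda)=x'(\lambda)\neq y(\lambda)$. Take a promise $(U,U',1)$ of height $\lambda$ with $y\in U$. Only countably many members of $\JJ_x$ and $\JJ_{x'}$ have height at most $\lambda$, so a descending sequence below this promise takes care of all of them. The previous proof yields a homeomorphism $U\to U'$ sending $y$ to $y'$. If $y\neq y'$, use it to swap disjoint clopen neighborhoods of these points.
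\end{proof}

\section{General position: general facts}\label{s_general}

\begin{definition}
A \emph{pattern at $x$} consists of a finite set $L\ni 0$ of \emph{labels}, a map $\tau:L\to L$ with $\tau(0)=0$, and maps $\ell_\xi:X\to L$ for $\xi\in I$ with fibers in $\Aa_x$, such that $\ell_\xi(x)=0$ and $\tau[L]\subseteq\ell_\xi[F_\xi]$. A pair $\xi<\eta$ from $I$ is \emph{good} if every $w$ with $\ell_\xi(w)\neq 0$ satisfies one of the following:
\begin{itemize}
\item $\ell_\eta(w)=\tau(\ell_\xi(w))$,
\item $\ell_\eta(w)=\ell_\xi(w)$ and $w\notin F_\xi$.
\end{itemize}
\end{definition}

Hereditary normality will also require control over families of nodes that do not follow a single point. By an \emph{Aronszajn tree} we mean an uncountable downward closed set of nodes with countable levels and no uncountable chains.

\begin{definition}
A \emph{fork sequence} in an Aronszajn tree $T$ is a sequence $(u_\xi,t^0_\xi,t^1_\xi,O_\xi)_{\xi\in I}$ such that $t^0_\xi,t^1_\xi\in T$ are incomparable extensions of $u_\xi$, the lengths $|u_\xi|$ are distinct, and $O_\xi$ is a target at $u_\xi$. A pair $\xi<\eta$ is \emph{good} if $F_{t^k_\xi}\subseteq O_\eta$ for some $k\in 2$.
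\end{definition}

\begin{definition}
A finite $\Phi\subseteq X$ is in \emph{general position} if, given one pattern at each point of $\Phi$, all with the same index set, some pair is good for all of them. It is in general position \emph{over $T$} if this remains true when a fork sequence in $T$ with the same index set is also given.
\end{definition}

\begin{lemma}\label{l_local}
Assume that $\{x\}$ is in general position.
\begin{enumerate}
\item If $C$ is closed and every $\mathsf{G}_\delta$ set containing $x$ meets $C\setminus\{x\}$, then $C$ includes a $\mathsf{G}_\delta$ set containing $x$.
\item The point $x$ is not flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails. Pick $y_\xi\in C\cap F_\xi\setminus\{x\}$ and $A_\xi\in\JJ_x$ containing $y_\xi$. Since $X\setminus C$ includes a target at $x\re(\xi+1)$, it includes some $B_\xi\in\JJ_x$ of height $\xi$. Label $B_\xi$ by $2$, label $A_\xi\setminus B_\xi$ by $1$, and label the rest by $0$. Set $\tau(1)=\tau(2)=2$. A good pair gives $y_\xi\in B_\eta$, a contradiction.

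For (2), take $\omega_1$ distinct members of a local base. Let $A_\xi\in\JJ_x$ meet $F_\xi$ and include the complement of the $\xi$-th member. Label $A_\xi$ by $1=\tau(1)$ and the rest by $0$. Good pairs satisfy $A_\xi\subseteq A_\eta$. By $\omega_1\to(\omega_1,\omega+1)^2$, some $A_\eta$ includes $A_\xi$ for infinitely many $\xi$. So the neighborhood $X\setminus A_\eta$ is contained in infinitely many members of the base.
\end{proof}

\begin{lemma}\label{l_reflect}
Let $P$ be a set of pairs $\xi<\eta$ such that every uncountable subset of $I$ contains a pair from $P$. Let $M\prec H(\chi)$ be countable with $I,P\in M$. Then for every $\eta\in I\setminus M$ there is $\xi\in I\cap M$ with $(\xi,\eta)\in P$.
\end{lemma}
\begin{proof}
There is $\gamma<\omega_1$ such that each $\eta\in I\setminus\gamma$ has such a $\xi$ below $\gamma$. Otherwise, we could recursively build an uncountable set containing no pair from $P$. The least such $\gamma$ belongs to $M$.
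\end{proof}

\section{General position: compatibility of promises}\label{s_compatibility}

Throughout this section, $x$ and $x'$ are distinct members of a set $\Phi$ that is in general position over $T$. Everything remains valid if all references to trees and forks are deleted.

By the $\Delta$-system lemma, any $(p_\xi:\xi\in I)$ in $\PPP(x,x')$ can be thinned out so that
$$
p_\xi=p_\ast\cup\{(U_{\xi,i},U'_{\xi,i},g_i):i<m\},
$$
where $p_\ast$ is the root and $\tp(U_{\xi,i})$ does not depend on $\xi$. Call such a sequence \emph{uniform}. Say that $\xi$ is \emph{above} $\alpha$ if $\xi$ and the heights of all $U_{\xi,i}$ exceed $\alpha$. There are only countably many promises of each height, so all but countably many $\xi$ are above $\alpha$. Write $\xi\ll\eta$ if $\eta$ is above $\xi$ and above the heights of all blocks of $p_\xi$.

Let $\CC=\{\infty\}\cup\{(i,q):i<m,\ q\in Q\cap\tp(U_{\xi,i})\}$, and set
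\begin{align*}
C_\xi(i,q)&=U_{\xi,i}(q), & C_\xi(\infty)&=X\setminus\dom(p_\xi),\\
C'_\xi(i,q)&=U'_{\xi,i}(g_iq), & C'_\xi(\infty)&=X\setminus\ran(p_\xi).
\end{align*}
Then $C_\xi(c)\times C'_\xi(c)\subseteq\Gamma_{p_\xi}$ for every $c\in\CC$. If $\xi\ll\eta$, then finitely many of the sets $C_\eta(d)$ partition $U_{\xi,i}$ into members of $\JJ_x$, and similarly for $x'$.

Given $e:m\to\CC$, write $\xi\lhd_\alpha\eta$ if $\xi$ is above $\alpha$, $\xi\ll\eta$, and for all $i<m$
$$
U_{\xi,i}\cap F_\alpha\subseteq C_\eta(e(i))\quad\text{and}\quad U'_{\xi,i}\cap F'_\alpha\subseteq C'_\eta(e(i)).
$$
Let $\Err(\xi,\eta)$ consist of the pairs $(c,d)$, with $c=(i,q)$ and $d\neq e(i)$, such that $C_\xi(c)\cap C_\eta(d)$ or $C'_\xi(c)\cap C'_\eta(d)$ is non-empty. If $\xi\lhd_\alpha\eta$, then $\Err(\xi,\eta)$ is finite by compactness.

An error that occurs on one side only can make $p_\xi$ and $p_\eta$ incompatible. Instead of removing the errors, the next lemma reproduces each of them on both sides.

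\begin{lemma}\label{l_balance}
Fix a uniform sequence and $e:m\to\CC$. Assume that $\xi_\alpha\lhd_\alpha\eta_\alpha$ for $\alpha\in J$. Given patterns at the points of $\Phi\setminus\{x,x'\}$ and a fork sequence in $T$, all indexed by $J$, there is a pair $\alpha<\beta$ that is good for them and such that, for $\xi=\xi_\alpha$ and $\eta=\eta_\beta$:
\begin{enumerate}
\item $\Err(\xi,\eta)=\Err(\xi,\eta_\alpha)$,
\item $U_{\xi,i}\cap F_{\alpha+1}\subseteq C_\eta(e(i))$ for all $i<m$,
\item $p_\xi$ and $p_\eta$ are compatible.
\end{enumerate}
\end{lemma}
\begin{proof}
Thin out so that $\Err=\Err(\xi_\alpha,\eta_\alpha)$ is constant and $\xi_\alpha\ll\eta_\beta$ for $\alpha<\beta$. Let $S$ consist of the values of $e$ and the second coordinates of members of $\Err$. We define a pattern at $x$, and use the symmetric one at $x'$.

Fix $\alpha$, and set $D=\bigcup_iU_{\xi_\alpha,i}$. Using Lemma \ref{l_rich}, choose pairwise disjoint members of $\JJ_x$ of height $\alpha$ as follows:
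\begin{itemize}
\item $A_{c,d}\subseteq C_{\xi_\alpha}(c)\cap C_{\eta_\alpha}(e(i))$ for $(c,d)\in\Err$ with $c=(i,q)$,
\item $B_d\subseteq C_{\eta_\alpha}(d)\setminus D$ for $d\in S\setminus\{\infty\}$.
\end{itemize}
For $w\in D$, let $a(w)\in S$ be such that $w\in C_{\eta_\alpha}(a(w))$. Set $b(w)=d$ if $w\in A_{c,d}$, and $b(w)=a(w)$ if $w$ is in no $A_{c,d}$. Let $\ell_\alpha$ be $(a(w),b(w))$ at $w\in D$, be $(d,d)$ on $B_d$, be $\star$ on the rest of $\bigcup_iU_{\eta_\alpha,i}$, and be $0$ elsewhere. Set $\tau(a,d)=(d,d)$ for $d\neq\infty$, and let $\tau$ send all other labels to $0$.

Let $\alpha<\beta$ be good for these two patterns and for the given data. If $\ell_\beta(w)=(a,b)$, then $w\in C_\eta(a)$. If $\ell_\beta(w)=0$ and $w\notin\dom(p_\ast)$, then $w\in C_\eta(\infty)$. So every $w\in D$ satisfies
$$
w\in C_\eta(b(w))\quad\text{or}\quad w\in C_\eta(a(w))\setminus F_\alpha.
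$$
Hence $U_{\xi,i}\setminus C_\eta(e(i))$ is the union of the sets $Y_{c,d}=C_\xi(c)\cap C_\eta(d)$, where $(c,d)\in\Err$ and $c=(i,q)$. Since $\xi\lhd_\alpha\eta_\alpha$, we also get $Y_{c,d}\cap F_\alpha=A_{c,d}\cap F_\alpha$. So $Y_{c,d}$ has height exactly $\alpha$, and the same is true of $Y'_{c,d}$. This proves (1) and (2).

Extend $p_\xi$ by cutting out every $(Y_{c,d},Y'_{c,d})$. Each non-root promise of the result has its graph inside some $C_\eta(d)\times C'_\eta(d)$, hence inside $\Gamma_{p_\eta}$. Now add the promises
$$
(U_{\eta,i}\setminus\dom(p_\xi),\ U'_{\eta,i}\setminus\ran(p_\xi),\ g_i)
$$
for $i<m$. Their graphs lie in both $\Gamma_{p_\eta}$ and $C_\xi(\infty)\times C'_\xi(\infty)$. The resulting condition has domain $\dom(p_\xi)\cup\dom(p_\eta)$ and the corresponding range, so it extends both $p_\xi$ and $p_\eta$.
\end{proof}

\begin{corollary}\label{c_rectangular}
The poset $\PPP(x,x')$ is rectangular.
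\end{corollary}
\begin{proof}
Take a uniform sequence and uncountable $I_0,I_1\subseteq I$, and let $e$ be constantly $\infty$. Choose $\xi^k_\alpha\in I_k$ above $\alpha$, with $\xi^0_\alpha\ll\xi^1_\beta$ for $\alpha<\beta$. At both $x$ and $x'$, give label $1$ to the non-root blocks of the conditions indexed by $\xi^0_\alpha$ and $\xi^1_\alpha$, and label $0$ to the rest. Set $\tau(1)=0$. A good pair satisfies $\xi^0_\alpha\lhd_\alpha\xi^1_\beta$. Uncountably many $\alpha$ begin such a pair, so Lemma \ref{l_balance} applies.
\end{proof}

\begin{theorem}\label{t_compatible}
Suppose that conditions $p_\xi\in\PPP(x,x')$, patterns $(\ell^y_\xi,\tau^y)$ at the points $y\in\Phi\setminus\{x'\}$, and a fork sequence in $T$ are given, all indexed by $I$. Then some pair $\xi<\eta$ is good for these patterns and forks, with $p_\xi$ and $p_\eta$ compatible.
\end{theorem}
\begin{proof}
By Lemma \ref{l_dense}, assume that $\ell^x_\xi$ is constant on each block of $p_\xi$ and vanishes outside $\dom(p_\xi)$. Thin out so that the sequence is uniform, all indices exceed the heights in $p_\ast$, and the labels of the blocks do not depend on $\xi$. Let $a_i$ be the label of $U_{\xi,i}$. If $\tau^x(a_i)=0$, set $e(i)=\infty$. Otherwise, since $\tau^x(a_i)$ occurs on $F_\xi$, it equals some $a_j$, and we set $e(i)=(j,q)$ for some $q$. In either case $\ell^x_\eta$ has value $\tau^x(a_i)$ on $C_\eta(e(i))$.

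We first produce the pairs required by Lemma \ref{l_balance}. Choose $\xi_\alpha$ above $\alpha$ for $\alpha<\omega_1$, increasing with respect to $\ll$. Choose $B_d\subseteq C_{\xi_\alpha}(d)$ of height $\alpha$ for each value $d\neq\infty$ of $e$. Label $B_d$ by $d$, the rest of $U_{\xi_\alpha,i}$ by $\star_i$, and everything else by $0$. Let $\tau$ send the labels used on $U_{\xi_\alpha,i}$ to $e(i)$, reading $\infty$ as $0$. Do the same at $x'$, and use $(\ell^y_{\xi_\alpha},\tau^y)$ at the other points $y$. If $\alpha<\beta$ is good and $\eta_\alpha=\xi_\beta$, then:
\begin{itemize}
\item[(a)] $\xi_\alpha\lhd_\alpha\eta_\alpha$,
\item[(b)] Every member of $\Err(\xi_\alpha,\eta_\alpha)$ has the form $((i,q),(i,q'))$,
\item[(c)] If $y\in\Phi\setminus\{x,x'\}$ and $\ell^y_{\xi_\alpha}(w)=a\neq 0$, then $\ell^y_{\eta_\alpha}(w)\in\{a,\tau^y(a)\}$.
\end{itemize}
For each $0<\gamma<\omega_1$, we can find such a pair inside an uncountable set on which $u_{\xi_\alpha}\re\gamma$ is constant. This yields an uncountable set $J$ of ordinals $\alpha$ satisfying (a)--(c), together with common initial segments $v_\alpha$ of $u_{\xi_\alpha}$ and $u_{\eta_\alpha}$ of distinct positive lengths.

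By Lemma \ref{l_targets}, choose targets $O^\ast_\alpha\subseteq O_{\eta_\alpha}$ at $v_\alpha$. Then $(v_\alpha,t^0_{\xi_\alpha},t^1_{\xi_\alpha},O^\ast_\alpha)_{\alpha\in J}$ is a fork sequence in $T$. At $y\in\Phi\setminus\{x,x'\}$, use the labeling $(\ell^y_{\xi_\alpha},\ell^y_{\eta_\alpha})$ with zero label $(0,0)$. Send $(a,b)$ to a label that occurs on $F_{y\re\alpha}$ and has second coordinate $\tau^y(a)$, choosing $(0,0)$ if $\tau^y(a)=0$. After thinning out, this is a pattern. Apply Lemma \ref{l_balance} to obtain $\xi=\xi_\alpha$ and $\eta=\eta_\beta$.

The pair $\xi<\eta$ is clearly good for the original forks. It is good at $y\in\Phi\setminus\{x,x'\}$ by (c), since $\alpha<\xi$. Finally, let $\ell^x_\xi(w)\neq 0$. If $w\in\dom(p_\ast)$, then $w\notin F_\xi$ and its label is unchanged. If $w\in U_{\xi,i}\cap C_\eta(e(i))$, then $\ell^x_\eta(w)=\tau^x(a_i)$. Any other $w\in U_{\xi,i}$ lies in $U_{\eta,i}$ by (b) and Lemma \ref{l_balance}(1), and outside $F_\xi$ by Lemma \ref{l_balance}(2).
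\end{proof}

\section{General position: the iteration}\label{s_iteration}

Start with a model $V_0$ of $\GCH$. We define a finite support iteration of length $\omega_2$, with intermediate models $V_\alpha\subseteq W_\alpha\subseteq V_{\alpha+1}$.

A type is \emph{born at} $\alpha$ if $\alpha$ is least such that the type has a member in $V_\alpha$. The model $W_\alpha$ is the extension of $V_\alpha$ by the poset $\CCC_\alpha$ that adds rules for the types born at $\alpha$. This poset is the finite support product of the countable posets of finite initial segments of rules, where the points $k^\ast$ are chosen in $V_\alpha$. Notice that $\CCC_\alpha$ is Knaster.

Call two points \emph{equivalent} if they agree on a final segment of $\omega_1$. At the first stage $\alpha$ at which an equivalence class has a member in $V_\alpha$, choose a representative in $V_\alpha$, which is said to be \emph{born at} $\alpha$. The zero sequence $o$ is one of these representatives. Let $Y_\alpha$ consist of the representatives born at stages $\leq\alpha$, other than the $x_\beta$ for $\beta<\alpha$. Choose $x_\alpha\in Y_\alpha\setminus\{o\}$, and let $V_{\alpha+1}$ be the extension of $W_\alpha$ by $\PPP(o,x_\alpha)$.

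By Corollary \ref{c_rectangular} and the next theorem, which is proved along with the construction, all iterands are ccc. They have size $\omega_1$, so the usual bookkeeping ensures that every representative other than $o$ is some $x_\alpha$.

A node $t$ is \emph{$\beta$-old above $\gamma$} if $t\re[\gamma,|t|)\in V_\beta$. An Aronszajn tree $T$ is \emph{$\alpha$-fresh} if $T\subseteq V_\alpha$ and, for all $\beta<\alpha$ and $\gamma<\omega_1$, only countably many of its nodes are $\beta$-old above $\gamma$. We do not require that $T\in V_\alpha$.

\begin{theorem}\label{t_iteration}
Let $\beta\leq\alpha<\omega_2$. In $W_\alpha$, every finite $\Phi\subseteq Y_\alpha$ is in general position, also over every $\beta$-fresh tree. The same holds for $\{o\}$ in $V_{\omega_2}$.
\end{theorem}
\begin{proof}
We use induction on $\alpha$. The statement without trees is proved by omitting them. Let $\Psi$ consist of the members of $\Phi$ that are born at $\alpha$, and set $\Phi_0=\Phi\setminus\Psi$.

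\claim{1} If $y\in V_\alpha$ is a point, $\nu<\alpha$, and all proper initial segments of $y$ are in $V_\nu$, then $y\in V_\nu$.

\cproof The earlier iterands are rectangular, so Lemma \ref{l_branch} handles successor steps. At a limit, work in $V_\nu$ and apply Lemma \ref{l_limit} to conditions deciding $\dot y\re\xi$. The values decided for $\xi\in J$ cohere, and $\dot y$ is forced to be their union, which lies in $V_\gamma$. $\blacksquare$

\claim{2} In both $V_\alpha$ and $W_\alpha$, the set $\Phi_0$ is in general position, also over all $\beta$-fresh trees if $\beta<\alpha$.

\cproof Consider one forcing step, and a condition forcing that certain names form a counterexample. For uncountably many $\xi$, choose extensions $p_\xi$ that put $\xi$ in the index set and decide the label sets, the maps $\tau$, the codes of the $\xi$-th labelings, and the $\xi$-th fork.

The decided nodes generate a $\beta$-fresh tree. Indeed, a failure would be witnessed by uncountably many nodes that lie on one level, form a chain, or are all $\nu$-old above a fixed $\gamma$, where $\nu<\beta$. By $(\ast)$, uncountably many of them could be forced into the named tree. After thinning out, we therefore have patterns and a fork sequence before the forcing, and it suffices to find a good pair with compatible conditions.

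For $\CCC_\nu$, use the Knaster property. For $\PPP(o,x_\nu)$, apply Theorem \ref{t_compatible} to $\Phi_0\cup\{o,x_\nu\}$. At limits, apply Lemma \ref{l_limit} and the inductive hypothesis in $V_\gamma$. $\blacksquare$

\smallskip

This argument also proves the statement about $V_{\omega_2}$. If $\cf(\alpha)\leq\omega$, which includes zero and successors, we now work in $W_\alpha$. If $\cf(\alpha)=\omega_1$, then all nodes in $V_\alpha$ already have rules. In this case we work in $V_\alpha$, and pass to $W_\alpha$ afterwards as in Claim 2.

Fix patterns $(\ell^y_\xi,\tau^y)$ for $y\in\Phi$ and a fork sequence in a $\beta$-fresh tree $T$, all indexed by $I$. Call a pair \emph{fair} if it is good for the patterns at $\Phi_0$ and, in case $\beta<\alpha$, for the forks. By Claim 2, every uncountable subset of $I$ contains a fair pair.

\claim{3} For club many $\delta<\omega_1$ there is an inner model $\NN$ such that:
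\begin{itemize}
\item[(a)] $\NN$ contains the points of $\Phi_0$, the nodes $y\re\delta$ for $y\in\Psi$, the sequences of rules of their proper initial segments, and the codes of the patterns and forks restricted to $I\cap\delta$. If $\beta<\alpha$, then $W_\beta\subseteq\NN$.
\item[(b)] The rules of the nodes $y\re\delta$ for $y\in\Psi$ are mutually generic over $\NN$.
\item[(c)] If $\beta=\alpha$ and $t\in T$ has length $\delta$, then the rule of $t$ is generic over an extension of $\NN$ that contains $t$ and the rules in (b).
\end{itemize}

\cproof If $\cf(\alpha)\leq\omega$, set $\alpha_\delta=\alpha$, and obtain $\NN$ from $V_\alpha$ by adding all rules given by $\CCC_\alpha$ except those for nodes of the limit length $\delta$. If $\cf(\alpha)=\omega_1$, let $(\alpha_\delta:\delta<\omega_1)$ be increasing, continuous and cofinal in $\alpha$, and set $\NN=V_{\alpha_\delta}$. Names for reals have countable support. So, for club many $\delta$, condition (a) holds and all nodes of $T$ of length less than $\delta$ are in $\NN$.

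Let $S$ consist of the proper initial segments of members of $\Psi$, together with $T$ if $\beta=\alpha$. For $\nu<\alpha$ and $\gamma<\omega_1$, only countably many members of $S$ are $\nu$-old above $\gamma$, by Claim 1 and freshness. By the pressing down lemma, for club many $\delta$, no member of $S$ of length $\delta$ has a type born before $\alpha_\delta$. In particular, the types of the $y\re\delta$ are born exactly at $\alpha_\delta$.

For club many $\delta$, these types are distinct, since the members of $\Psi$ are inequivalent. They also differ from the types of nodes of $T$, because otherwise pressing down would give an uncountable chain in $T$. Now (b) and (c) follow from the definition of the posets $\CCC_\nu$. $\blacksquare$

\smallskip

Fix a countable $M\prec H(\chi)$ containing all the data, such that $\delta=M\cap\omega_1$ is as in Claim 3. Fix $\eta\in I\setminus\delta$. For each $y\in\Psi$, Lemma \ref{l_coherence}(2) gives $N_y=N(y\re\delta,E_y)$ on which $\ell^y_\eta=\ell^y_\eta\circ\rho_{y\re\delta}$. For each label $a$, Lemma \ref{l_targets}(1) gives a color $q_{y,a}$ with $\ell^y_\eta((y\re\delta)^{q_{y,a}})=\tau^y(a)$.

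A \emph{stem} specifies, for each $y\in\Psi$, an initial segment $\gamma_0,\ldots,\gamma_n$, $(E_j,\sigma_j)_{j<n}$ of a rule for $y\re\delta$, with $E_y\subseteq\gamma_n\times\omega$. A \emph{guess} specifies finite partial functions $\theta_y$ from colors to labels, with $\theta_y(q_{y,a})=\tau^y(a)$. Say that $\xi\in I$ \emph{fits} a stem and a guess if, for each $y\in\Psi$, we have $\xi\geq\gamma_n$ and:
\begin{itemize}
\item[(i)] $\ell^y_\xi=\ell^y_\eta$ outside $N_y$,
\item[(ii)] $\ell^y_\xi(w)=\theta_y(q)$ if $w\in N_y$ stops before step $n$ with color $q$,
\item[(iii)] $\ell^y_\xi(w)=\ell^y_\xi(w_n)$ for all other $w\in N_y$.
\end{itemize}
The restriction of $\ell^y_\eta$ in (i) has a finite code below $\delta$. So the set of $\xi$ that fit belongs to $M$, and its intersection with $\delta$ belongs to $\NN$.

Let $I'\subseteq I$ satisfy $\eta\in I'\in M$ and $I'\cap\delta\in\NN$. In $\NN$, we extend any given stem as follows. List the finitely many guesses whose domains consist of the $q_{y,a}$ and the colors used in the stem, and consider them in turn. If some $\xi\in I'\cap\delta$ fits the current stem and guess, and $(\xi,\eta)$ is fair, then \emph{record} the least such $\xi$ and add one step to the stem for each $y$. In this step, $E_n$ is a set of coordinates in $[\gamma_n,\delta)\times\omega$ that determines $\ell^y_\xi$ on $F_{y\re\gamma_n}$, and $\sigma_n$ assigns the color $q_{y,a}$ wherever the label is $a$. If there is no such $\xi$, leave the stem unchanged. Only the colors $q_{y,a}$ are added, so the list of guesses remains adequate.

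By (b), some output of this procedure is an initial segment of the actual rules. Let $Z(I')$ be the finite set recorded in the first such run.

\claim{4} For some $\xi\in Z(I')$, the pair $(\xi,\eta)$ is fair and good for the patterns at $\Psi$.

\cproof Consider the moment when the guess $\theta_y(q)=\ell^y_\eta((y\re\delta)^q)$ is treated. If $w$ does not stop before step $n$, then $\rho_{y\re\delta}(w)=\rho_{y\re\delta}(w_n)$ and $w_n\in N_y$. So $\eta$ itself fits. By Lemma \ref{l_reflect}, applied to the members of $I'$ that fit, some $\xi$ is recorded at this moment.

Let $\ell^y_\xi(w)=a\neq 0$. In cases (i) and (ii), we have $\ell^y_\eta(w)=a$ and $w\notin F_{y\re\gamma_n}\supseteq F_{y\re\xi}$. In case (iii), we have $\ell^y_\xi(w_n)=a$. So $w$ stops at step $n$ with color $q_{y,a}$, and $\ell^y_\eta(w)=\tau^y(a)$. $\blacksquare$

\smallskip

If $\beta<\alpha$, taking $I'=I$ concludes the proof. So assume that $\beta=\alpha$. By elementarity $|u_\eta|\geq\delta$. Let $t=u_\eta\re\delta$, and let $O\subseteq O_\eta$ be a target at $t$, given by $E$ and $q$. For $\gamma<\delta$, set $Z_\gamma=Z(\{\xi\in I:t\re\gamma\subseteq u_\xi\})$. The sequence of these sets belongs to the model in (c).

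Consider an initial segment of a rule for $t$ that ends with $\gamma_n$, where $E\subseteq\gamma_n\times\omega$. For each $\xi\in Z_{\gamma_n}$, one of the nodes $t^k_\xi$ is incomparable with $t$. Put into $E_n$ a coordinate witnessing their first difference, and let $\sigma_n$ be constantly $q$. This extension ensures that $F_{t^k_\xi}\subseteq O$ for all these nodes. By genericity, there is $\gamma$ such that $(\xi,\eta)$ is good for the forks for every $\xi\in Z_\gamma$. Now apply Claim 4.
\end{proof}

It remains to treat nodes of a fixed length.

\begin{lemma}\label{l_level}
In $V_{\omega_2}$, let $Z$ be an uncountable set of nodes of the same length $\delta$, with only countably many proper initial segments in total. Let $O_t$ be a target at $t$ for $t\in Z$. Then $F_s\subseteq O_t$ for some $s,t\in Z$.
\end{lemma}
\begin{proof}
Each type is shared by only countably many members of $Z$. Let $\alpha$ be least such that uncountably many members have types born at stages $\leq\alpha$. After thinning out, they consist of a common proper initial segment followed by tails in $V_\alpha$. By Lemma \ref{l_formal}(2), we may replace this segment with zeros. So it suffices to consider sets $Z\subseteq V_\alpha$ in which, for each $\beta<\alpha$, only countably many members have types born at stages $\leq\beta$.

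We first prove the lemma for such sets in $W_\alpha$, or in $V_\alpha$ if $\cf(\alpha)=\omega_1$. Choose a countable $Z_0\subseteq Z$ such that every proper initial segment of a member of $Z$ has an extension in $Z_0$. If $\delta$ is a successor, also require that, above each node of length $\delta-1$, the last terms of members of $Z_0$ are dense among those of $Z$. As in Claim 3, some $t\in Z\setminus Z_0$ has its rule generic over a model containing $t$ and $Z_0$. Members $s$ of $Z_0$ approximate $t$ arbitrarily well. So any initial segment of the rule can be extended to give the color of $O_t$ to $F_s$, for some $s\in Z_0$ so close to $t$ that $F_s\subseteq O_t$.

Now we check that the statement for such sets is preserved. As in Claim 2, conditions $p_\xi$ deciding members $t_\xi$ of a counterexample and their targets $O_\xi$ yield a set of the same kind before the forcing. At limits, use Lemma \ref{l_limit}. For a rectangular poset, thin out as in the definition. There are uncountably many disjoint pairs $(\xi,\eta)$ with $F_{t_\xi}\subseteq O_\eta$. By compactness, each has some $N(t_\xi,E)\subseteq O_\eta$. Only countably many sets have this form, so we may assume that it is the same for all pairs. Apply rectangularity to the first and second coordinates of these pairs.
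\end{proof}

\section{The main result and its corollaries}

\begin{theorem}\label{t_main}
If $\ZFC$ is consistent, then it is consistent with $\cccc=2^{\omega_1}=\omega_2$ that there is a separable zero-dimensional compactum $X$ such that:
\begin{itemize}
\item $X$ is homogeneous,
\item $X$ is hereditarily normal,
\item Every point of $X$ has character $\omega_1$ and is not flat.
\end{itemize}
\end{theorem}
\begin{proof}
Work in $V_{\omega_2}$, where every type has a rule, and let $X$ be the space of Section \ref{s_space}. By Lemma \ref{l_dense} and Theorem \ref{t_convergence}, the filter added by $\PPP(o,x_\alpha)$ gives a homeomorphism of $X$ that sends $o$ to $x_\alpha$. Every point is equivalent to $o$ or to some $x_\alpha$, so $X$ is homogeneous by Corollary \ref{c_tails}. Hence the conclusions of Lemma \ref{l_local} hold at every point. Only hereditary normality remains.

Say that a closed set $C$ \emph{splits} a node $t$ if $F_t$ meets both $C$ and $X\setminus C$.

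\claim{1} A closed set $C$ splits only countably many nodes of each length.

\cproof For each non-empty split node $t$, fix a target $O_t\subseteq X\setminus C$ at $t$. Then $F_s\nsubseteq O_t$ for every split node $s$. So the least length at which the claim fails would contradict Lemma \ref{l_level}. $\blacksquare$

\claim{2} For every closed $C$ there is $\delta<\omega_1$ such that $|C\cap F_t|=1$ whenever $C$ splits $t$ and $|t|\geq\delta$.

\cproof Let $T$ be the downward closed set of split nodes $t$ with $|C\cap F_t|>1$. It has no uncountable chains by Lemma \ref{l_local}(1). So, if the claim fails, $T$ is an Aronszajn tree.

Let $\alpha<\omega_2$ be least such that, for some $\gamma$, uncountably many nodes of $T$ are $\alpha$-old above $\gamma$. Uncountably many of these extend the same node $s$ of length $\gamma$. After replacing $s$ with zeros, they generate an $\alpha$-fresh tree $T'$. On each level, $T'$ has a node with two incomparable extensions. So there is a fork sequence in $T'$ above level $\gamma$ whose targets are the copies of the $O_t$. By Theorem \ref{t_iteration}, it has a good pair. By Lemma \ref{l_formal}(2), this gives $t,t'\in T$ with $F_{t'}\subseteq O_t$, a contradiction. $\blacksquare$

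\smallskip

Let $A,B\subseteq X$ be separated, and set $C=\cl(A)$ and $D=\cl(B)$. We will cover $A$ with countably many open sets whose closures miss $B$. By symmetry and the usual argument for Lindel\"{o}f spaces, it will follow that $A$ and $B$ have disjoint neighborhoods.

Let $\delta$ be as in Claim 2 for both $C$ and $D$. Given $a\in A$, suppose first that $D$ does not split $a\re\delta$, and let $t$ be the shortest initial segment of $a$ that $D$ does not split. Since $a\notin D$, we have $F_t\cap D=\varnothing$, so some $N(t,E)$ misses $D$. All proper initial segments of $t$ are split. By Claim 1, only countably many sets $N(t,E)$ arise in this way.

It remains to cover $A\cap F_t$ for each of the countably many nodes $t$ of length $\delta$ that $D$ splits. Write $D\cap F_t=\{y\}$. If $y\in B$, then $F_t\nsubseteq C$, so $|A\cap F_t|\leq 1$ and we are done by regularity.

Assume that $y\notin B$. Choose finite sets $\varnothing=E_0\subseteq E_1\subseteq\cdots$ with union $\delta\times\omega$. Set $Z_n=N(t,E_n)\setminus N(t,E_{n+1})$ and
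$$
H=\bigcup_{n\in\omega}\Big(Z_n\cap\rho_t^{-1}\big[\rho_t[D\cap Z_n]\big]\Big).
$$
Then $H$ includes $D\setminus F_t$, and it is open because $\rho_t$ is locally constant outside $F_t$. By Proposition \ref{p_space}, each point of $F_t\setminus\{y\}$ has a neighborhood $N(t,E_n)\cap\rho_t^{-1}[U]$ that misses $D$. Such a neighborhood also misses $H$. So the open set $X\setminus\cl(H)$ includes $F_t\setminus\{y\}\supseteq A\cap F_t$. Its closure meets $D$ at most in $y$, hence it misses $B$.
\end{proof}

\begin{corollary}
The statement that every hereditarily normal homogeneous compactum is first-countable is independent of $\ZFC$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{t_dlv} and \ref{t_main}.
\end{proof}

\begin{corollary}
It is consistent that a separable homogeneous compactum has no flat points. In particular, Theorem \ref{t_milovich} cannot be proved in $\ZFC$ alone.
\end{corollary}

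\section{Optimality}

By Theorem \ref{t_dlv}, no example as in Theorem \ref{t_main} can be constructed in $\ZFC$. The equality $\cccc=2^{\omega_1}$ is also unavoidable, as the following combination of known facts shows (see \cite{AvM} and \cite{Ca} for references).

\begin{proposition}
If a separable hereditarily normal homogeneous compactum $Y$ is not first-countable, then $|Y|=\cccc=2^{\omega_1}$.
\end{proposition}
\begin{proof}
By a theorem of \v{S}apirovski\u{\i}, a hereditarily normal compactum has a point of countable $\pi$-character. Homogeneous spaces satisfy $|Y|\leq d(Y)^{\pi\chi(Y)}$, so $|Y|\leq\cccc$. No point of $Y$ has countable character, so $|Y|\geq 2^{\omega_1}$ by the \v{C}ech--Posp\'{\i}\v{s}il theorem.
\end{proof}

In particular, our space has size $\cccc$. So it does not decide van Mill's question on cardinality, for which a counterexample would have to be non-separable.

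\end{document}
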